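\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf claim#1.}\ }

\begin{document}
\title{A Lefschetz theorem for $p$-curvatures and generic radii of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
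\maketitle

\begin{abstract}
Consider a morphism from a connected, possibly singular variety $Y$ to a
smooth quasi-projective variety $X$ over a number field, such that the image
of $\pi_1(Y)$ has finite index in $\pi_1(X)$. We prove that, at almost every
prime, a regular connection on $X$ with rational exponents has the same generic
radius of convergence as its pull-back to $Y$, and that nilpotence and vanishing
of its $p$-curvature can be tested on $Y$. In particular, it is a $G$-connection
if its pull-back is one. This is an arithmetic counterpart of Simpson's
Lefschetz theorem for variations of Hodge structure.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F\subset\C$ be a number field, let $X$ be a smooth connected
quasi-projective variety over $F$, and let $f:Y\to X$ be a morphism which is
surjective on topological fundamental groups. A regular connection $E$ on $X$
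is then determined by $f^*E$. The reason is transcendental, and gives no direct
information on the reduction of $E$ modulo a prime. We show in this paper that
the basic arithmetic properties of $E$ can nevertheless be read off from $f^*E$.

We begin with the complex theory. Simpson proved that, for $X$ and $Y$ smooth
and projective, $E$ underlies a polarized complex variation of Hodge structure
as soon as $f^*E$ does (\cite[Corollary 4.3]{simpson}). He asked whether the
same holds for the property of being of geometric origin, when $Y$ is a smooth
ample divisor (see the introduction of \cite{kyz}).

On the arithmetic side, a connection $E$ has two invariants at almost every
finite place $v\mid p$ of $F$: the $p$-curvature of its reduction, and the radius
of convergence $R_v(E)\in(0,1]$ of its solutions at a generic point. One calls
$E$ \emph{globally nilpotent} if almost all $p$-curvatures are nilpotent, a
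\emph{$G$-connection} if $\sum_v\log(1/R_v(E))<\infty$, and \emph{globally
convergent} if $R_v(E)=1$ for almost all $v$. According to the conjectures of
Bombieri and Dwork, these properties characterize the connections which come from
geometry (see \cite{andre}). According to Grothendieck's conjecture, the
vanishing of almost all $p$-curvatures characterizes finite monodromy. So
Simpson's question has the following arithmetic form: \emph{does each of these
four properties pass from $f^*E$ to $E$?}

The opposite implication, stability under pull-back, is classical
(\cite{katz}, \cite{ab}). In the direction of the question, the closest result
known to us is due to Krishnamoorthy, Yang and Zuo \cite{kyz}. They prove a
Lefschetz theorem for crystalline representations. They deduce that, if $X$ is
projective of dimension at least $3$, $Y$ is a smooth ample divisor and $f^*E$
is an irreducible Gauss--Manin connection, then $E$ underlies an $F$-crystal at
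almost all $v$, and so is globally nilpotent. Their argument uses the Hodge
filtration and the Frobenius structure of $f^*E$, neither of which is known to
exist for a general $G$-connection. Esnault and Groechenig \cite{eg} proved
global nilpotence and the existence of $F$-isocrystal structures for rigid
connections. At a fixed prime, Shiho \cite{shihocut} showed that overconvergence
can be tested on the set of all curves, if the residue field is uncountable.

We answer the arithmetic question affirmatively, in a sharper and more general
form (Theorem \ref{main}). Let $Y$ be any connected variety with irreducible
components $Y_j$, and assume only that $f_*\pi_1(Y)$ has finite index in
$\pi_1(X)$. Let $E$ be a regular connection on $X$ with rational exponents; this
is no condition if $X$ is projective, and it is necessary for each of the four
properties. Then we have
\[
R_v(E)=\min_j R_v(E|_{Y_j})\qquad\text{for almost all }v.
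\]
Moreover, for almost all $v$, the $p$-curvature of $E$ is nilpotent (resp.\ zero)
if and only if it is so on every $Y_j$. We do not assume that $E$ is semisimple,
or that $Y$ is smooth, irreducible, ample or movable. The question on geometric
origin itself remains open, and we do not make the finite set of excluded places
explicit.

The proof is divided according to the position of $R_v(E)$ relative to
$\varpi:=p^{-1/(p-1)}$. Below $\varpi$, the radius is given by an algebraic
formula in the coefficients of the connection. Over $\C((s))$ the same formula
gives the order of growth of the monodromy of a degenerating family, and this
order can be measured on $Y$. At $\varpi$, we must show that a non-nilpotent
$p$-curvature does not become nilpotent on $Y$. If it did, the tautological form
on its spectral cover would vanish over $Y$. Using the complex conjugate of such
a form in characteristic $0$, we construct a non-trivial first order deformation
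of the connection in characteristic $p$ which is trivial on $Y$. For large $p$
this contradicts the assumption on $\pi_1$. Above $\varpi$, we replace $E$ by a
Frobenius antecedent on the whole of $X$ and repeat. The antecedents need not be
defined over a number field, so the first two cases have to be treated uniformly
for all connections of a given rank.

Section 1 contains the definition of the radii and the boundedness statements
which give this uniformity. Section 2 treats radii at most $\varpi$ and the
$p$-curvature. In Section 3 we construct the antecedents and prove the main
theorem.

\section*{Convention}

(1) A variety is a reduced separated scheme of finite type over $F$, and $\pi_1$
is the fundamental group of its complex points. We replace $F$ by a finite
extension in $\C$ whenever convenient. `Almost all' means `all but finitely
many'. For a place $v\mid p$ unramified over $\mathbb Q$, we denote by $k$ an
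algebraic closure of its residue field, and put $W:=W(k)$ and $K_v:=W[1/p]$, with
$|p|=1/p$. The Frobenius of $W$ is $\sigma$, and $\Fr$ is the absolute Frobenius
in characteristic $p$.

\noindent
(2) Connections are integrable and, unless otherwise stated, locally free. For a
smooth (formal) scheme with a relative strict normal crossing divisor $D$,
\emph{log coordinates} are local \'etale coordinates $t_1,\dots,t_d$ with
$D=\{t_1\cdots t_d=0\}$; some $t_i$ may be units. We put
$\theta_i:=t_i\,\pa/\pa t_i$, and use the same letter for a vector field and for
its action on a connection. A log connection $E$ of rank $n$ has \emph{nilpotent
residues} if $\theta_i^nE\subset t_iE$ for all $i$. Over $\C$, these are Deligne's
canonical extensions of the local systems with unipotent local monodromy
(\cite[II 5.2]{deligne}).

\noindent
(3) The $p$-curvature of a log connection $V$ in characteristic $p$ is a
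horizontal section $\psi$ of $\cEnd(V)\otimes\Fr^*\Omega^1(\log D)$. It is
compatible with pull-back, and its components
$\psi(\theta_i)=\theta_i^p-\theta_i$ commute with each other and with all
$\theta_{i'}$ (see \cite[\S5]{katz}).

\section{Generic radii and integral models}

We recall the generic radius of convergence and fix the geometric situation.
Then we show that the connections which will occur in characteristic $p$ form a
bounded family.

Let $Z$ be a smooth connected variety of dimension $d>0$. Fix a dense affine open
$U\subset Z$ with \'etale coordinates $x_1,\dots,x_d$, and put
$\pa_i:=\pa/\pa x_i$. Spread these data out over a ring $O=O_F[1/N]$, so that the
fibres of $U$ are geometrically connected. If $K\supset F$ is a complete
discretely valued field whose valuation ring contains $O$, the special fibre of
$U$ defines the Gauss norm on $K(Z)$. Let $\cO_\eta$ be its valuation ring.

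\begin{defn}
Let $E$ be a connection of rank $n$ on $Z_K$, with generic fibre $E_\eta$. Let
$|\pa_i|_{\spn}$ be the spectral norm of $\pa_i$ on $E_\eta$. We put
\[
\|E\|:=\max(1,|\pa_1|_{\spn},\dots,|\pa_d|_{\spn}),\qquad
R(E):=\varpi/\max_i|\pa_i|_{\spn},
\]
the latter when $K$ has residue characteristic $p$. For $E$ defined over $F$, we
put $R_v(E):=R(E\otimes K_v)$.
\end{defn}

The number $R(E)$ is the largest radius, at most $1$, of an open polydisc around
a generic point on which the Taylor series of $E$ converges
(\cite[Chapter 9]{kedlayabook}, \cite{ab}). So it is independent of the
coordinates on the model, and invariant under extension of $K$ and under
pull-back by \'etale morphisms of models. Two models give the same $R_v(E)$ for
almost all $v$. By definition,
\begin{equation}\label{visible}
\min(R(E),\varpi)=\varpi/\|E\|.
\end{equation}

\begin{lem}\label{basic}
$(1)$ Let $0\ne e\in E_\eta$, and let $\pa_i^me+q_1\pa_i^{m-1}e+\dots+q_me=0$ be
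the relation of least order. Then
$\max(1,\max_r|q_r|^{1/r})\le\max(1,|\pa_i|_{\spn})$, with equality if $m=n$.\\
$(2)$ Let $c\in K^\times$ satisfy $|c|\,\|E\|\le1$, and let $e_1,\dots,e_n$ be a
basis of $E_\eta$. Then the vectors $(c\pa)^Ie_l$ with $I\in\{0,\dots,n-1\}^d$
generate an $\cO_\eta$-lattice which is stable under all $c\pa_i$.\\
$(3)$ Let $K=K_v$, and let $\Lambda\subset E_\eta$ be a lattice stable under all
$\pa_i$. Then $R(E)\ge\varpi$, with strict inequality if and only if the
$p$-curvature of $\Lambda/p\Lambda$ is nilpotent.
\end{lem}

\begin{proof}
(1) is the theorem of Christol and Dwork \cite[Theorem 6.5.3]{kedlayabook},
applied to the $\pa_i$-submodule generated by $e$. It shows that
$(c\pa_i)^ne\in\sum_{r<n}\cO_\eta(c\pa_i)^re$ for every $e$. This gives (2),
because the $\pa_i$ commute. In (3), $\pa_i^p$ acts on $\Lambda/p\Lambda$ as
$\psi(\pa_i)$. Hence $|\pa_i|_{\spn}<1$ if $\psi(\pa_i)$ is nilpotent, and
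$|\pa_i|_{\spn}=1$ otherwise.
\end{proof}

\begin{defn}
A generating configuration consists of the following data.\\
$(1)$ Smooth connected projective varieties $\ol X$ and $\ol Y_j$ $($finitely
many$)$ of positive dimension, with open subvarieties $X$ and $Y_j$ whose
complements are strict normal crossing divisors.\\
$(2)$ Morphisms $f_j:\ol Y_j\to\ol X$ with $f_j(Y_j)\subset X$.\\
$(3)$ Finitely many pairs $(y,y')$ of $F$-points of $\coprod Y_j$ with the same
image in $X$, called nodes.\\
We require that the space $Y$ obtained from $\coprod Y_j$ by identifying the two
points of each node is connected, and that $\pi_1(Y)\to\pi_1(X)$ is surjective.
\end{defn}

\emph{Up to and including Theorem \ref{uniform}, we fix a generating
configuration and an integer $n\ge1$.} Put $D:=\ol X-X$,
$\Omega:=\Omega^1_{\ol X}(\log D)$ and $\cT:=\Omega^\vee$. Fix coordinates as above
on $X$ and on each $Y_j$. Fix also a very ample $\cO(1)$ on $\ol X$ and a non-zero
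section $h$ of it such that every $h\pa_i$ is a regular section of $\cT(1)$. We
spread everything out over $O$, and enlarge $N$ when necessary. For a field $K$
over $O$, let $\LC(K)$ be the class of log connections on $(\ol X_K,D_K)$ with
nilpotent residues, and $\LC_n(K)$ the subclass of those of rank $n$.

A class of coherent sheaves with log connection on geometric fibres of $\ol X/O$
is called \emph{bounded} if the underlying sheaves form a bounded family. Since
connections are splittings of the jet sequence, such a class is contained in a
flat family of sheaves with log connection over an $O$-scheme of finite type. We
use two general facts.

\medskip\noindent
(B) Torsion free sheaves on geometric fibres of $\ol X/O$ with fixed Hilbert
polynomial and with maximal slope $\mu_{\max}$ bounded above form a bounded family
(Langer \cite[Theorem 4.4]{langer}).

\noindent
(S) A constructible subset of an $O$-scheme of finite type which has no complex
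point lies over finitely many places $v$ (Chevalley).

\begin{lem}\label{bounded}
The union of the classes $\LC_n(K)$, for $K$ algebraically closed of
characteristic $0$, is bounded. Its members have the Hilbert polynomial of
$\cO^{\oplus n}$.
\end{lem}

\begin{proof}
The Chern classes of a log connection are computed by its residues
(\cite[Appendix B]{ev}). So they vanish for $E\in\LC_n(K)$, and every saturated
subsheaf of $E$ stable under the connection has degree $0$. Hence no proper
non-zero step $E'$ of the Harder--Narasimhan filtration is stable, and the linear
map $E'\to(E/E')\otimes\Omega$ is non-zero. This bounds the differences of
successive slopes, so (B) applies.
\end{proof}

\begin{lem}\label{ff}
Let $\cC$ be a bounded class. For almost all $v$, the following holds for all
$V\in\cC\cap\LC(k)$. If horizontal sections $e_j\in H^0(\ol Y_{j,k},f_j^*V)$ take
the same value at the two points of each node, then they are the pull-backs of a
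horizontal section of $V$.
\end{lem}

\begin{proof}
Over $\C$, the $e_j$ define a vector invariant under $\pi_1(Y)$, hence under
$\pi_1(X)$. The corresponding flat section on $X$ extends to the canonical
extension $V$, and it is algebraic by GAGA. In a family, the assertion is a
condition on the ranks of linear maps between spaces of global sections. By
generic base change it is constructible, so (S) applies.
\end{proof}

\begin{prop}\label{model}
There is a bounded class $\cC$ with the following property. For almost all $v$,
every $E\in\LC_n(K_v)$ with $\|E\|=1$ extends to a locally free log connection
$\cE$ on $\ol X_W$ with nilpotent residues, whose special fibre belongs to $\cC$.
\end{prop}

\begin{proof}
By Lemma \ref{bounded}, $E(m)$ is globally generated for some $m$ independent of
$E$ and $v$. Choose a basis $e_1,\dots,e_n$ of $E_\eta$ with
$h^me_l\in H^0(E(m))$, and let $\Lambda$ be the lattice of Lemma \ref{basic} (2)
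for $c=1$. Let $\cE$ be the sheaf on $\ol X_W$ of those sections of $E$ which lie
in $\Lambda$. It is the reflexive hull of any coherent extension of $E$ with stalk
$\Lambda$, so it is coherent. It is flat over $W$, stable under $\cT$, and
satisfies $\theta_i^n\cE\subset t_i\cE$. The sheaf $V:=\cE/p\cE$ embeds in
$\Lambda/p\Lambda$, so it is torsion free. It has the Hilbert polynomial of
$\cO^{\oplus n}$.

Put $m':=m+2d(n-1)$, where $d=\dim X$. The elements $h^{m'}\pa^Ie_l$ are global
sections of $\cE(m')$, and they generate $V(m')$ generically. So the minimal slope
of $V(m')$ is non-negative, which bounds $\mu_{\max}(V)$. By (B), the sheaves $V$
form a bounded class.

Over $\C$, a torsion free sheaf with a log connection with nilpotent residues
agrees with a canonical extension outside codimension $2$, so it embeds in that
extension. If it has the Hilbert polynomial of $\cO^{\oplus n}$, the embedding is
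an isomorphism. All the properties involved are constructible in flat families.
So, by (S), $V$ is locally free for almost all $v$, and then so is $\cE$.
\end{proof}

\section{Growth of monodromy, spectral covers and $p$-curvature}

This section contains three propositions. The first says that $\|E\|$ can be
computed on $Y$. The second and the third say that nilpotence and vanishing of
the $p$-curvature can be tested on $Y$.

For a complex connection $V$ on a connected manifold with finitely generated
fundamental group, fix a finite symmetric set of generators $\gamma$, and put
\[
\ell(V):=1+\inf\max_\gamma\log|\rho(\gamma)|.
\]
Here $|\rho(\gamma)|$ is the operator norm of the monodromy matrix, and the infimum
is over the bases of the fibre. Another set of generators changes $\ell$ by a
bounded factor, and $\ell(g^*V)=O(\ell(V))$ for a fixed map $g$. The end of the
next proof is a version of the classical use of Wronskians in value distribution
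theory (compare \cite{frei}). We write $B(r)$ for the disc of radius $r$ in a
given coordinate.

\begin{lem}\label{wronski}
Let $C$ be a compact connected Riemann surface with a finite subset $S$, an
effective divisor $\Delta$ and a meromorphic vector field $\pa\ne0$. Let $B_0(4)$
be a coordinate disc whose closure does not meet $S\cup\Delta$, and on which $\pa$
is a constant multiple of $d/dz$. Then there is $c>0$ with the following property.
Let $V$ be a log connection of rank $n$ on $(C,S)$ with nilpotent residues, and
let $e\in H^0(V(\Delta))$ be a cyclic vector, with
$\pa^ne+\sum_rq_r\pa^{n-r}e=0$. Then there is $z\in B_0(1)$ such that
$|q_r(z)|\le c\,\ell(V)^r$ for all $r$.
\end{lem}

\begin{proof}
Put $L:=\ell(V)$. The implied constants below are independent of $V$ and $e$.
Extend $B_0(4)$ to a finite family of coordinate discs $B_\mu(4)$ such that the
$B_\mu(1)$ cover $C$, and each point of $S$ is the centre of one disc and lies
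outside the closures of the others. Take a basis in which the generators have norm
at most $\exp(L)$, and transport it to each disc along a fixed path. On a disc
centred at a point of $S$, multiply it by $z^{-\log(u)/2\pi\sqrt{-1}}$, where $u$
is the local monodromy. As $u$ is unipotent, $\log u$ is a fixed polynomial in $u$.
We obtain frames of $V$ whose transition matrices are bounded by $\exp O(L)$ on
$B_\mu(3)\cap B_\nu(3)$.

For $1\le r\le n$, the poles of $e\wedge\pa e\wedge\dots\wedge\pa^{r-1}e$ are
bounded by a fixed divisor which does not meet $B_0(4)$. Multiply its coordinate
vector on $B_\mu(4)$ by a fixed equation of this divisor, equal to $1$ for
$\mu=0$. This gives holomorphic vector-valued functions $w_{r,\mu}$.

\claim{} $\sup_{B_0(3)}|w_{r,0}|\le\exp(O(L))\sup_{B_0(1)}|w_{r,0}|$.
\par\medskip

Put $m:=\max_\mu\sup_{B_\mu(3)}|w_{r,\mu}|$. Since the $B_\nu(1)$ cover $C$, we have
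$\sup_{B_\nu(1)}|w_{r,\nu}|\ge m\exp(-O(L))$ for some $\nu$. If $B_\mu(1)$ meets
$B_\nu(1)$, fix a small disc $B'$ in the intersection. The three circles theorem
gives $\sup_{B_\nu(1)}|w_{r,\nu}|\le(\sup_{B'}|w_{r,\nu}|)^\delta m^{1-\delta}$ for
a fixed $\delta>0$. So the same lower bound holds for $\mu$, with another
constant. The claim follows because $C$ is connected.

The frame on $B_0(4)$ is horizontal. If $y_1,\dots,y_n$ are the coordinates of $e$,
the entries of $w_{r,0}$ are the Wronskians of $r$ of them. Let $\omega_r$ be the
Wronskian of $y_1,\dots,y_r$, and put $\omega_0:=1$. Given unit vectors in
$\bigwedge^r\C^n$ $(1\le r\le n)$, some element of $U(n)$ makes all their first
coordinates non-zero, since $U(n)$ is Zariski dense in $GL_n$. By compactness,
these coordinates can be made larger than a positive constant depending only on
$n$. We apply this to values of the $w_{r,0}$ of maximal norm on the closure of
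$B_0(1)$. So, after a unitary change of frame,
\[
\sup_{B_0(3)}|\omega_r|\le\exp(O(L))\sup_{B_0(1)}|\omega_r|\qquad(1\le r\le n).
\]
By Jensen's formula and the Borel--Carath\'eodory inequality, $\omega_r$ has $O(L)$
zeros $z_{r,i}$ in $B_0(5/2)$, and $\omega_r'/\omega_r-\sum_i(z-z_{r,i})^{-1}=O(L)$
on $B_0(2)$. The integral of $\sum_{r,i}|z-z_{r,i}|^{-1}$ over $B_0(1)$ is $O(L)$, so
this sum is $O(L)$ at some $z\in B_0(1)$. By Cauchy's inequalities,
$\pa^l\log\omega_r=O(L^l)$ at this point for $1\le l\le n$. Finally,
\[
\pa^n+\sum_rq_r\pa^{n-r}=(\pa-u_n)\cdots(\pa-u_1),\qquad
u_r:=\pa\log(\omega_r/\omega_{r-1}),
\]
because both sides kill $y_1,\dots,y_n$. Thus $q_r$ is a universal polynomial of
weight $r$ in the $\pa^l\log\omega_i$, the latter being given weight $l$. The lemma
follows.
\end{proof}

Next let $(\ol Z,Z)$ be $(\ol X,X)$ or one of the $(\ol Y_j,Y_j)$. Let $\cE$ be a
family of log connections of rank $n$ on $\ol Z$ with nilpotent residues,
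parametrized by an affine variety $T$. A \emph{germ} is a point of $T$ with values
in the field $\C\{s\}[1/s]$ of convergent Laurent series. It gives complex
connections $E_s$ for small $s\ne0$, and a connection $\widehat E$ over $\C((s))$.
We give $\C((s))$ the norm $\exp(-\mathrm{ord}_s)$, and put
$\kappa:=\log\|\widehat E\|$. By Lemma \ref{basic} (1), $\kappa$ becomes an integer
after the substitution $s\mapsto s^{n!}$. Below, $|s|$ is the complex absolute
value.

\begin{lem}\label{growth}
Assume that $\kappa$ is an integer. Then the following hold as $s\to0$.\\
$(1)$ $|s|^{-\kappa}=O(\ell(E_s))$.\\
$(2)$ Let $\gamma$ be a path in $Z(\C)$ from $y$ to $y'$, and let $u$ and $u'$ be
sections of $\cE|_{y\times T}$ and $\cE^\vee|_{y'\times T}$. Then the parallel
transport $\gamma_*$ of $E_s$ satisfies
$|\langle u',\gamma_*u\rangle|\le\exp O(|s|^{-\kappa}+\log|s|^{-1})$.
\end{lem}

\begin{proof}
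The generic fibre of $\widehat E$ is defined over the fraction field $\mathcal M$ of
$\cO(U_\C)\otimes\C\{s\}$. An element of $\mathcal M$ of Gauss norm $\exp(-m)$ has
the form $s^m(g_0+O(s))$, locally uniformly on a dense Zariski open set on which
$g_0$ is invertible.

(1) We may assume $\kappa>0$. Take $i$ with $|\pa_i|_{\spn}=\exp(\kappa)$, and a
cyclic vector $e$ for $\pa_i$ over $\mathcal M$. After multiplication by a function,
$e$ is regular on $U$. By Lemma \ref{basic} (1), one coefficient of its equation
has the form $q_r=s^{-\kappa r}(g_0+O(s))$. Take a general point $P\in U(\C)$, and
let $C\to\ol Z_\C$ be the smooth compactification of the curve through $P$ on which
the coordinates other than $x_i$ are constant. For small $s\ne0$, the restriction
of $e$ to $C$ is cyclic, and its poles are bounded by a fixed divisor. Now apply
Lemma \ref{wronski} to a small disc around $P$.

(2) Extend $u$ and $u'$ to the products of $T$ with affine neighbourhoods of $y$
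and $y'$. By Lemma \ref{basic} (2) with $c=s^\kappa$, there is a basis over
$\mathcal M$ in which the matrices of all $\pa_i$ have Gauss norm at most
$\exp(\kappa)$. So there is a dense Zariski open $U'$ with the following property.
On each compact subset of $U'(\C)$ and for small $s\ne0$, this basis is a frame of
$E_s$, the connection matrices are $O(|s|^{-\kappa})$, and the coordinates of $u$
and $u'$ are bounded by a power of $|s|^{-1}$.

Choose small closed holomorphic discs centred at $y$ and $y'$ whose boundary
circles lie in $U'$. Moving the end points of $\gamma$, we regard
$\langle u',\gamma_*u\rangle$ as a holomorphic function on the product of these
discs. By the maximum principle, it suffices to bound it on the product of the
circles. There the paths can be chosen of bounded length in a fixed compact subset
of $U'(\C)$, and Gronwall's inequality gives the bound.
\end{proof}

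\begin{prop}\label{below}
For almost all $v$, every $E\in\LC_n(K_v)$ satisfies $\|E\|=\max_j\|f_j^*E\|$.
\end{prop}

\begin{proof}
By Lemma \ref{bounded} and Noetherian induction, it suffices to treat the members
$\cE_t$ of a family over an integral affine variety $T$, where $t$ is a point with
values in a finite extension of $K_v$. We may shrink $T$. Fix an algebraic base
point in $Y$, and shrink $T$ so that $\cE|_{x\times T}$ is free whenever $x$ is the
image of the base point or of a node.

\claim{ 1} The equality holds over $\C((s))$ for every germ.
\par\medskip

Put $\kappa:=\log\|\widehat E\|$, $\kappa_j:=\log\|f_j^*\widehat E\|$ and
$\kappa':=\max_j\kappa_j$. We may assume that these are integers. The group
$\pi_1(X)$ is generated by the images of finitely many loops in $Y$. Each is a
concatenation of paths in the $Y_j$ which end at nodes or at the base point. So
Lemma \ref{growth} (2) on the $Y_j$ gives
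$\ell(E_s)=O(|s|^{-\kappa'}+\log|s|^{-1})$, and Lemma \ref{growth} (1) on $X$ gives
$\kappa\le\kappa'$. Conversely, (2) on $X$ gives
$\ell(f_j^*E_s)=O(|s|^{-\kappa}+\log|s|^{-1})$, and (1) on $Y_j$ gives
$\kappa_j\le\kappa$.

For a finite tuple $G$ in $\cO(T)$, write $|G(t)|$ for the maximum of the norms of
its entries at $t$.

\claim{ 2} After shrinking $T$, there are tuples $G$ and $G'$, each without common
zeros, such that
\[
(\|\cE_t\|/\max_j\|f_j^*\cE_t\|)^{n!}=|G(t)|/|G'(t)|
\]
for all germs $t$ and, for almost all $v$, for all points $t$ over finite
extensions of $K_v$.
\par\medskip

Functions of the form $|G|/|G'|$ are closed under products, quotients and maxima,
so it suffices to treat $\|\cE_t\|^{n!}$; the argument on $Y_j$ is the same. After
shrinking $T$, there is for each $i$ a section of $\cE$ on $U\times T$ which is
cyclic for $\pa_i$ at every $t$. The coefficients of its equation are quotients of
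elements of $\cO(U)\otimes\cO(T)$, with denominators which do not vanish identically
on any fibre. Write such an element as $\sum u_\beta\otimes\tau_\beta$, with the
$u_\beta$ linearly independent over $F$. They remain independent modulo almost all
$v$, so the Gauss norm at $t$ is $\max_\beta|\tau_\beta(t)|$. Now Lemma \ref{basic}
(1) gives the claim.

Let $I$ be the closure of the image of $(G:G')$ in projective space over $O$. Every
complex point of $I$ is the limit of the image of a germ. By the two claims, $I$
has no complex point on $\{G=0\}\cup\{G'=0\}$. By (S), the same holds modulo almost
all $v$. For such $v$ we get $|G(t)|=|G'(t)|$, as required.
\end{proof}

We turn to the $p$-curvature. We use its characteristic polynomial, as in
\cite{lp}, and the spectral cover in the form given in \cite{cn}. Spectral
$1$-forms are a standard tool in the study of representations of $\pi_1$; see
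\cite{zuo}, and \cite{lr} for restriction to singular subvarieties.

For $a=(a_r)\in\bigoplus_{r=1}^nH^0(\ol X_K,\Sym^r\Omega)$, put
$\chi_a(\lambda):=\lambda^n+a_1\lambda^{n-1}+\dots+a_n$. Let $\Sigma_a$ be the closed
subscheme of the total space of $\Omega$ defined by the vanishing of $\chi_a$ at the
tautological section. It is finite over $\ol X_K$. Let $\cA_a$ be the corresponding
quotient algebra of $\Sym\,\cT$. We call $a$ \emph{admissible} if $\chi_a$ is a
product of linear factors at each geometric point of $\ol X_K$, and $a_r(\theta_i)$
vanishes on $\{t_i=0\}$ for all $r$, $i$ and all log coordinates. We write $f_j^*a$
for the pull-back as symmetric log differentials. Fix a finite affine covering
$\{U_\mu\}$ of $\ol X$ over $O$.

\begin{defn}
A witness for $a$ consists of the following data.\\
$(1)$ A \v Cech $1$-cocycle $\alpha$ of $\cA_a$ on $\{U_\mu\}$.\\
$(2)$ For each $j$, a $0$-cochain $\beta_j$ of $f_j^*\cA_a$ with coboundary
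$f_j^*\alpha$, such that the values at the two points of each node agree.\\
$(3)$ A smooth connected projective curve $C$, a morphism $g:C\to\ol X_K$ whose
image meets $X_K$, and sections $s_1,\dots,s_n$ of $g^*\Omega$ with
$g^*\chi_a=\prod_l(\lambda-s_l)$.\\
We require that the differential forms $\omega_l$ on $C$ defined by the $s_l$ have
no poles, and that $\sum_ls_l^*(\alpha)\,\omega_l\ne0$ in $H^1(C,\Omega^1_C)$. Here
$s_l$ is regarded as a morphism $C\to\Sigma_a$.
\end{defn}

\begin{lem}\label{witness}
For almost all $v$, every admissible $a\ne0$ over $k$ with $f_j^*a=0$ for all $j$
has a witness.
\end{lem}

\begin{proof}
These $a$ form a constructible subset of an affine space over $O$. A witness over
$\C$ spreads out over a finitely generated $O$-algebra. So, by Noetherian
induction, it suffices to construct a witness for a complex point $a$.

Put $\Sigma:=\Sigma_a$. Take a smooth connected projective variety $\wt X$,
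generically finite and surjective over $\ol X_\C$, such that $\chi_a$ splits over its
function field and the preimage of $D$ has strict normal crossings. The roots
$s_1,\dots,s_n$ are integral, so they are regular sections of the pull-back of
$\Omega$. They define a proper surjection
$\nu:\wt\Sigma:=\coprod_{l=1}^n\wt X\to\Sigma$. Let $\omega$ be the tautological form
on $\wt\Sigma$. In log coordinates, $\omega=\sum_i\xi_i\,\dlog t_i$, where $\xi_i$ is
the function on $\Sigma$ given by $\theta_i$.

\claim{} The form $\omega$ is holomorphic. For a morphism $u:Z\to\wt\Sigma$ from a
smooth connected variety, $u^*\omega$ depends only on $\nu\circ u$.
\par\medskip

Locally on $\wt\Sigma$, $t_i$ is a unit times $z_1^{m_1}\cdots z_b^{m_b}$, with all
$m_l>0$. By admissibility, $\xi_i$ vanishes wherever $t_i$ does, so it is divisible
by $z_1\cdots z_b$. Hence $\xi_i\,\dlog t_i$ is holomorphic, and its pull-back to
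each $\{z_l=0\}$ is zero. Therefore $u^*\omega=\sum u^*\xi_i\,\dlog u^*t_i$, the sum
being over those $i$ with $u^*t_i\ne0$. This proves the claim.

We use two facts on a proper complex variety $S$ (\cite[8.1.20, 8.2.5]{hodge}).
First, if $S_\bullet\to S$ is a proper hypercovering by smooth projective varieties,
then $H^1(S,\C)$ surjects onto the equalizer of
$H^1(S_0,\C)\rightrightarrows H^1(S_1,\C)$, strictly for the Hodge filtration
$\mathrm{Fil}$. Second, the kernel of $H^1(S,\C)\to H^1(S_0,\C)$ is the part of
weight $0$, which meets $\mathrm{Fil}^1$ trivially.

By the claim and the first fact, there is $c\in\mathrm{Fil}^1H^1(\Sigma,\C)$ with
$\nu^*c=[\omega]$. Let $\ol Y$ be the proper scheme obtained by gluing the
$\ol Y_{j,\C}$ at the nodes, and put $\Sigma_Y:=\Sigma\times_{\ol X}\ol Y$. For each
$j$, choose a smooth connected projective $Z_j$ surjecting onto $\ol Y_{j,\C}$, with
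a lifting $Z_j\to\wt X$. Then $\coprod_{j,l}Z_j$ surjects onto $\Sigma_Y$ by means of
the $s_l$. Since $f_j^*a=0$, the form $\omega$ vanishes on every copy of $Z_j$. By
the second fact, $c$ restricts to zero on $\Sigma_Y$. So does its complex conjugate
$\ol c$. Let $\alpha$ represent the image of $\ol c$ in
$H^1(\Sigma,\cO_\Sigma)=H^1(\ol X_\C,\cA_a)$, where we use GAGA. It is a coboundary
over $\ol Y$, which gives the $\beta_j$.

Since $a\ne0$, we have $\omega\ne0$. Choose a smooth connected projective curve
$C\subset\wt X$, not lying over $D$, on which the forms $\omega_l$ are not all zero.
The class $s_l^*\alpha\in H^1(C,\cO_C)$ is represented by $\ol\omega_l$. Hence the
trace of $\sum_ls_l^*(\alpha)\,\omega_l$ is a non-zero multiple of
$\sum_l\int_C\omega_l\wedge\ol\omega_l$, which is non-zero.
\end{proof}

\begin{prop}\label{nilp}
Let $\cC$ be a bounded class. For almost all $v$, the following holds for all
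$V\in\cC\cap\LC_n(k)$. If every $f_j^*V$ has nilpotent $p$-curvature, then so does
$V$.
\end{prop}

\begin{proof}
The coefficients of $\det(\lambda-\psi)$ are horizontal. By Cartier descent,
$\det(\lambda-\psi)=\Fr^*\chi_a$ for a unique $a$. This $a$ is admissible: the
$\psi(\theta_i)$ commute, and on $\{t_i=0\}$ the operator
$\psi(\theta_i)=\theta_i^p-\theta_i$ is nilpotent. By assumption, $f_j^*a=0$ for all
$j$. Suppose that $a\ne0$, and take a witness by Lemma \ref{witness}.

There is a ring homomorphism from $\Sym\,\cT$ to the sheaf $\cEnd(V)^\nabla$ of
horizontal endomorphisms, which sends a function $u$ to $u^p$ and a vector field
$\theta$ to $\psi(\theta)$. Apply the Cayley--Hamilton theorem to
$\sum_iT_i\psi(\theta_i)$, with indeterminates $T_i$. It shows that this
homomorphism factors through
\[
\iota:\cA_a\longrightarrow\cEnd(V)^\nabla.
\]
We extend $\iota$ $p$-linearly to $f_j^*\cA_a\to\cEnd(f_j^*V)^\nabla$.

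\claim{} The cocycle $\iota(\alpha)$ of $\cEnd(V)^\nabla$ is a coboundary.
\par\medskip

Glue the connections $\cEnd(V)\oplus\cO e_\mu$ on $U_\mu$, where $\nabla e_\mu=0$, by
$e_\nu=e_\mu+\iota(\alpha_{\mu\nu})$. We obtain an extension $V^+$ of $\cO$ by
$\cEnd(V)$. The sections $e_\mu-\iota(\beta_{j,\mu})$ glue to horizontal sections of
$f_j^*V^+$, which agree at the nodes. All extensions of $\cO$ by $\cEnd(V)$, for $V$
as in the statement, have nilpotent residues and form a bounded class. So, by
Lemma \ref{ff}, these sections come from a horizontal section of $V^+$. Its image
in $\cO$ is $1$, and the claim follows.

Let $\psi_C$ be the $p$-curvature of $g^*V$. For a local horizontal endomorphism
$\varphi$ of $g^*V$, the section $\mathrm{tr}(\varphi\psi_C)$ is horizontal. So it
equals $\Fr^*\tau(\varphi)$ for a unique log form $\tau(\varphi)$. Let $z$ be a
parameter at a point over $D$. There $\varphi$ commutes with the residue
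$\mathrm{res}$, which is nilpotent, and $\psi_C(z\,d/dz)$ has the value
$\mathrm{res}^p-\mathrm{res}$. Hence $\tau(\varphi)$ has no pole, and we have an
additive map of sheaves $\tau:\cEnd(g^*V)^\nabla\to\Omega^1_C$.

At a geometric generic point of $C$, the $\psi(\theta_i)$ can be made simultaneously
triangular, with diagonal entries $s_l(\theta_i)^p$. For a local section $u$ of
$\cA_a$, the diagonal entries of $\iota(u)$ are then $s_l^*(u)^p$, and those of
$\psi_C$ are $\Fr^*\omega_l$. Thus $\tau(g^*\iota(u))=\sum_ls_l^*(u)\,\omega_l$. By
the claim, $\sum_ls_l^*(\alpha)\,\omega_l$ is a coboundary, contrary to the
definition of a witness. So $a=0$, that is, $\psi$ is nilpotent.
\end{proof}

For the third proposition we use liftings of Frobenius in the manner of Deligne
and Illusie \cite{di}. A \emph{chart} is a non-empty affine open
$\mathrm{Spf}\,A$, with log coordinates, of the $p$-adic completion of $\ol X_W$ or
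of $\ol Y_{j,W}$. It has a unique $\sigma$-linear lifting $\phi$ of Frobenius with
$\phi^*t_i=t_i^p$.

\begin{prop}\label{zero}
Proposition \ref{nilp} remains true with `nilpotent' replaced by `zero'.
\end{prop}

\begin{proof}
By Proposition \ref{nilp}, we may assume that $\psi$ is nilpotent. Let $u$ and $u'$
be morphisms of log formal schemes from a flat source to a chart, which lift the
same morphism of the form $\Fr\circ u_0$. Modulo $p$, put
\[
\zeta(u):=\sum_iu_0^*\psi(\theta_i)\,\frac{\dlog u^*t_i}{p},\qquad
b(u,u'):=\sum_iu_0^*\psi(\theta_i)\,\frac{u'^*t_i/u^*t_i-1}{p}.
\]
These are the contractions of $\psi$ with the maps $du/p$ and $(u'-u)/p$ of
\cite{di}, and do not depend on the coordinates. We have
$b(u,u')+b(u',u'')=b(u,u'')$ and, as $\psi$ is horizontal,
$\nabla b(u,u')=\zeta(u')-\zeta(u)$.

Cover $\ol X_k$ by charts with liftings $\phi_\mu$. Define an extension $V^+$ of
$\cO$ by $\cEnd(V)$ by the formulas
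\[
\nabla e_\mu=\zeta(\phi_\mu)=\sum_i\psi(\theta_i)\,\dlog t_i,\qquad
e_\nu=e_\mu+b(\phi_\mu,\phi_\nu).
\]
On a chart of $\ol Y_j$ with lifting $\phi$, put
$b_\mu:=b(f_j\phi,\phi_\mu f_j)$. Since $f_j^*V$ has zero $p$-curvature, we have
$\zeta(f_j\phi)=0$, and $b_\mu$ is independent of $\phi$. So the $e_\mu-b_\mu$ glue to
a horizontal section of $f_j^*V^+$. Let $y$ be a point of a node, regarded as a
$W$-point, and put $x:=f_j(y)$. Choose a chart with $t_i(y)=1$ for all $i$. Then
$\phi y=y\sigma$, so $b_\mu(y)=b(x\sigma,\phi_\mu x)$ depends only on $x$. By Lemma
\ref{ff}, $V^+$ has a horizontal section $e_\mu-B_\mu$ with $f_j^*B_\mu=b_\mu$.

We have $[\theta_i,B_\mu]=\psi(\theta_i)$, which commutes with $\theta_i$. Therefore
\begin{equation}\label{bracket}
[\psi(\theta_i),B_\mu]=(\mathrm{ad}\,\theta_i)^pB_\mu-(\mathrm{ad}\,\theta_i)B_\mu
=-\psi(\theta_i).
\end{equation}
Let $V_r$ be the subspace of the generic fibre of $V$ spanned by the images of the
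products of $r$ components of $\psi$. This finite filtration is stable under
$B_\mu$ by \eqref{bracket}, and $B_\nu-B_\mu=b(\phi_\mu,\phi_\nu)$ maps $V_r$ into
$V_{r+1}$. So the characteristic polynomial of $B_\mu$ is independent of $\mu$, and
hence constant. At a point in the image of $Y_j$, $B_\mu$ is a linear combination of
the $\psi(\theta_i)$, so it is nilpotent there. Thus $B_\mu$ is nilpotent
everywhere, and \eqref{bracket} forces $\psi(\theta_i)=0$.
\end{proof}

\section{Frobenius antecedents and the Lefschetz theorem}

In this section we raise a radius larger than $\varpi$ to the $p$-th power,
simultaneously on $X$ and on the $Y_j$, and deduce the main theorem. Antecedents
on annuli are due to Christol and Dwork \cite{cd}. Global constructions without
boundary are given in \cite{ov}, \cite{shihoov} and \cite{xu}. We give a direct
argument in the logarithmic case that we need. It cuts out a submodule, across
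the boundary, by limits of polynomials in the $\theta_i$ whose convergence is
tested at a generic point; compare \cite[\S3.4]{kedlaya} and \cite[\S2]{shiholog}.
We assume $p>n+1$ from now on.

\begin{defn}
Let $\mathrm{Spf}\,A$ be a chart. A log connection $H$ over $A[1/p]$ is called small
if $H=H^\circ[1/p]$ for a finite projective $A$-module $H^\circ$ which is stable under
the operators $p\theta_i$, and any product of $n$ of these operators maps $H^\circ$
into $pH^\circ$.
\end{defn}

For a log vector field $\theta$, the action of $p\theta$ on $H^\circ/pH^\circ$ is
linear and depends linearly on $\theta$. So smallness is independent of the
coordinates and is preserved by pull-back. The radius $R(H)$ is defined as in
Section 1.

Let $u,u':\mathrm{Spf}\,A'\to\mathrm{Spf}\,A$ be $\sigma$-linear log morphisms of
charts which agree modulo $p$, and write $u'^*t_i=c_i\,u^*t_i$ with $c_i\in1+pA'$. For
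small $H$, the Taylor series
\[
u'^*H\longrightarrow u^*H,\qquad
1\otimes e\longmapsto\sum_I\frac{(\log c)^I}{I!}\otimes\theta^Ie
\]
converges. Indeed, for $e\in H^\circ$, its $I$-th term has valuation at least
$\lfloor|I|/n\rfloor-|I|/(p-1)$. As usual, it is a horizontal isomorphism, independent
of the coordinates, functorial in $H$ and transitive in $(u,u')$.

\begin{lem}\label{small}
On a chart, the functor $\phi^*$ is fully faithful on small connections, and
$R(H)=R(\phi^*H)^p$ for every small $H$.
\end{lem}

\begin{proof}
We have $\phi^*H=\bigoplus_Jt^J\otimes H$, where $J\in\{0,\dots,p-1\}^d$, and
$\theta_i$ acts on the $J$-th summand as $J_i+p\theta_i$. So $1\otimes H$ is the set of
vectors on which every $\theta_i$ is topologically nilpotent. This gives the first
assertion.

Since $t_i^m(\pa/\pa t_i)^m=\theta_i(\theta_i-1)\cdots(\theta_i-m+1)$, we have
$R(H)\ge\varpi p^{-1+1/n}>\varpi^p$. Let $G(c_1,\dots,c_d)$ be the Taylor matrix of $H$
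at the generic point, for the displacement $t_i\mapsto c_it_i$, expanded around
$c=(1,\dots,1)$. That of $\phi^*H$ is $G^\phi(c_1^p,\dots,c_d^p)$, where $\phi$ acts
isometrically on the coefficients. For $\varpi<\rho\le1$, the $p$-th power map
identifies the open polydisc of radius $\rho^p$ around $(1,\dots,1)$ with the quotient
of the one of radius $\rho$ by $\mu_p^d$. Hence $G^\phi(c^p)$ converges and is
$\mu_p^d$-invariant on the polydisc of radius $R(H)^{1/p}$. If it converged on one of
larger radius $\rho\le1$, it would be invariant there, and $G$ would converge on the
polydisc of radius $\rho^p>R(H)$. This gives the second assertion.
\end{proof}

\begin{prop}\label{antecedent}
For almost all $v$, the following holds. If $E\in\LC_n(K_v)$ and $R(E)>\varpi$, there
is $E'\in\LC_n(K_v)$ with $R(E')=R(E)^p$ and $R(f_j^*E')=R(f_j^*E)^p$ for all $j$.
\end{prop}

\begin{proof}
Take $\cE$ as in Proposition \ref{model}. By Lemma \ref{basic} (3), the $p$-curvature of
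$\cE/p\cE$ is nilpotent at the generic point, and hence everywhere.

\claim{} On each chart $\mathrm{Spf}\,A$ of $\ol X$, we have $E\cong\phi^*H$ for a small
$H$ with nilpotent residues.
\par\medskip

Let $M$ be the $A$-module defined by $\cE$. The commuting operators
$\theta_i^p-\theta_i$ are topologically nilpotent on $M$. Lifting the idempotents of
$\mathbb F_p[\theta_1,\dots,\theta_d]/(\theta_i^p-\theta_i)$, we obtain
$M=\bigoplus_{J\in\mathbb F_p^d}M_J$, where $M_J$ is the set of vectors on which all
$\theta_i-J_i$ are topologically nilpotent. By the Leibniz rule, $M_J$ is stable under
$\phi^*(A)$, and $t_iM_J\subset M_{J+1_i}$, where $1_i$ is the $i$-th unit vector. If
$J_i\ne0$, then $\theta_i$ is bijective on $M_J$. So $M_J=\theta_i^nM_J\subset t_iM$, and
therefore $M_J=t_iM_{J-1_i}$. It follows that
\[
M=\bigoplus_{J\in\{0,\dots,p-1\}^d}t^JM_0=\phi^*H^\circ,
\]
where $H^\circ$ is $M_0$ regarded as an $A$-module through $\phi^*$. It is finite
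projective because $\phi$ is faithfully flat. The operators $p^{-1}\theta_i|_{M_0}$
define a log connection on $H:=H^\circ[1/p]$ with $\phi^*H=E$. Its residues are
nilpotent, since $\theta_i^nM_0\subset t_iM\cap M_0=t_i^pM_0$. Modulo $p$, the
$\theta_i|_{M_0}$ are commuting nilpotent linear endomorphisms of a projective module of
rank $n$ over a domain. So any product of $n$ of them is zero, and $H$ is small.

Cover $\ol X_k$ by charts, and choose isomorphisms $\phi_\mu^*H_\mu\cong E$ as in the
claim. On an overlap, the Taylor isomorphism gives
$\phi_\mu^*H_\nu\cong\phi_\nu^*H_\nu\cong E\cong\phi_\mu^*H_\mu$. By Lemma \ref{small},
this comes from a unique isomorphism $H_\nu\cong H_\mu$. These isomorphisms satisfy the
cocycle condition, by uniqueness and by the transitivity and functoriality of the Taylor
isomorphism. So the $H_\mu$ glue on the rigid space attached to $\ol X_{K_v}$, and rigid
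GAGA gives $E'\in\LC_n(K_v)$. By Lemma \ref{small}, $R(E')=R(E)^p$.

Finally, take a chart of $\ol Y_j$, with lifting $\phi$, which maps into the $\mu$-th
chart of $\ol X$. On it,
$f_j^*E\cong(\phi_\mu f_j)^*H_\mu\cong(f_j\phi)^*H_\mu=\phi^*(f_j^*H_\mu)$, and
$f_j^*H_\mu$ is small. So $R(f_j^*E')=R(f_j^*E)^p$, again by Lemma \ref{small}.
\end{proof}

We first prove the equality of radii in a form which is uniform in the connection.

\begin{thm}\label{uniform}
Fix a generating configuration and $n\ge1$. For almost all $v$, every
$E\in\LC_n(K_v)$ satisfies $R(E)=\min_jR(f_j^*E)$.
\end{thm}

\begin{proof}
Exclude the places excluded in Propositions \ref{model}, \ref{below} and
\ref{antecedent}, and those excluded in Proposition \ref{nilp} for the class $\cC$ of
Proposition \ref{model}. Put $R'(E):=\min_jR(f_j^*E)$. By Proposition \ref{below} and
\eqref{visible},
\begin{equation}\label{cut}
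\min(R(E),\varpi)=\min(R'(E),\varpi).
\end{equation}
This settles the case $R(E)<\varpi$.

If $R(E)=\varpi$, take $\cE$ as in Proposition \ref{model}. By Lemma \ref{basic} (3),
the $p$-curvature of $\cE/p\cE$ is not nilpotent. By Proposition \ref{nilp}, it is not
nilpotent on some $Y_j$. So $R'(E)=\varpi$, again by Lemma \ref{basic} (3).

If $\varpi<R(E)<1$, apply Proposition \ref{antecedent} repeatedly. After finitely many
steps, say $m$, we reach $E^{(m)}\in\LC_n(K_v)$ with $R(E^{(m)})\le\varpi$. Then
$R(E)^{p^m}=R(E^{(m)})=R'(E^{(m)})=R'(E)^{p^m}$.

If $R(E)=1$, then $E^{(m)}$ exists for every $m$, and \eqref{cut} gives
$R'(E)^{p^m}\ge\varpi$ for every $m$. So $R'(E)=1$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Let $X$ be a smooth connected quasi-projective variety and $Y$ a connected variety over
$F$, both of positive dimension. Let $f:Y\to X$ be a morphism such that $f_*\pi_1(Y)$
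has finite index in $\pi_1(X)$. Let $E$ be a regular connection on $X$ with rational
exponents, and let $E_j$ be its pull-backs to the smooth loci of the geometric
irreducible components of $Y$. Then the following hold for almost all $v$.\\
$(1)$ $R_v(E)=\min_jR_v(E_j)$.\\
$(2)$ The $p$-curvature of $E$ at $v$ is nilpotent $($resp.\ zero$)$ if and only if that
of every $E_j$ is nilpotent $($resp.\ zero$)$.\\
In particular, $E$ is a $G$-connection $($resp.\ is globally nilpotent, is globally
convergent, has zero $p$-curvature at almost all places$)$ if and only if every $E_j$
has this property.
\end{thm}

We record the case which corresponds to Simpson's question.

\begin{cor}
Let $X$ be a smooth connected projective variety of dimension at least $2$, and let $Y$
be the support of an effective ample divisor, with arbitrary singularities. Then the
conclusions of Theorem \ref{main} hold for every connection on $X$.
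\end{cor}

\begin{proof}
By the Lefschetz theorem \cite[\S7]{milnor}, which requires only the smoothness of $X-Y$,
$Y$ is connected and $\pi_1(Y)\to\pi_1(X)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We reduce to a generating configuration in two steps.

A finitely generated linear group in characteristic $0$ has a neat subgroup of finite
index (\cite[Theorem 6.11]{raghunathan}); in a neat group every quasi-unipotent element
is unipotent. So there is a subgroup $\Gamma\subset f_*\pi_1(Y)$ of finite index whose
image under the monodromy of $E$ is neat. Replace $X$ and $Y$ by the connected finite
\'etale coverings which correspond to $\Gamma$ and $f_*^{-1}(\Gamma)$. At almost all
places, this changes neither the radii nor the nilpotence or vanishing of the
$p$-curvatures. Now $f_*$ is surjective, and the local monodromy of $E$ is unipotent.
Choose a smooth projective compactification $\ol X$ with strict normal crossing boundary.
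The canonical extension of $E$ is then an object of $\LC_n(F)$.

Next, for each irreducible component of $Y$, choose a smooth quasi-projective variety
$Y_j$ which is proper and birational over it. Choose a smooth projective compactification
$\ol Y_j$ with strict normal crossing boundary which maps to $\ol X$. The group $\pi_1(Y)$
is generated by finitely many loops which are semialgebraic over the real algebraic
numbers. Each of them has a semialgebraic lifting to $\coprod Y_j(\C)$. This lifting is
continuous outside finitely many parameters, where it has one-sided limits by properness.
These limits are algebraic points. Take as nodes the pairs of points at the jumps, the
pairs which join the end points to a fixed lifting of the base point, and one pair for any
two components of $Y$ which meet. The glued space is connected, and the chosen loops lift
to it. So we have a generating configuration.

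Assertion (1) now follows from Theorem \ref{uniform}. The reductions of the canonical
extension of $E$ form a bounded class. So (2) follows from Propositions \ref{nilp} and
\ref{zero} and from the compatibility of the $p$-curvature with pull-back. The last
assertion follows from (1) and (2), since $Y$ has finitely many components.
\end{proof}

\end{document}
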